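\documentclass[12pt]{amsart}
\usepackage{enumerate,amssymb,mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{conj}[equation]{Conjecture}
\newtheorem{conv}[equation]{Convention}
\newtheorem{nota}[equation]{Notation}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Auth}{\operatorname{Aut}_{\mathrm{hol}}}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\affcone}{\operatorname{cone}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\qq}{\sim_{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
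\newcommand{\Z}{{\mathbb Z}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\cL}{{\mathscr L}}
\newcommand{\cF}{{\mathscr F}}

\title{Holomorphic group actions on del Pezzo cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14R20, 32M05; Secondary 14J26, 32M25}
\keywords{affine cone, del Pezzo surface, complete vector field, foliation}

\begin{document}

\begin{abstract}
Kishimoto, Prokhorov and Zaidenberg proved that every algebraic action of a
unipotent group on a pluri-anticanonical cone over a del Pezzo surface of
degree $\le2$ is trivial. We prove that every Lie group of positive dimension
which acts effectively on such a cone by biholomorphisms is conjugate to a
group of graded automorphisms. Moreover, we find all ample polarizations of del
Pezzo surfaces whose cones carry no effective holomorphic action of the
additive group. On each of the remaining cones the group $\C^n$ acts
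effectively for every $n$.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over $\C$, and del Pezzo surfaces are smooth. To a
smooth projective surface $Y$ and an ample divisor $H$ on $Y$ one associates
the normal affine threefold
\[
X=\affcone_H(Y)=\Spec A,\qquad A=\bigoplus_{\nu\ge0}A_\nu,\qquad
A_\nu=H^0(Y,\nu H).
\]
The grading defines an action $(\lambda,x)\mapsto\lambda x$ of $\C^*$,
generated by the Euler vector field $\theta$. We write $\Auth(X)$ for the group
of biholomorphisms of $X$, and $\Lin(X)$ for the subgroup of graded algebraic
automorphisms. The latter is an extension of a subgroup of $\Aut(Y)$ by $\C^*$.

Let $Y$ be a del Pezzo surface of degree $d$. By the main theorem of
\cite{KPZ}, for $d\le2$ the cones $X_r=\affcone_{-rK_Y}(Y)$ have no
non-trivial algebraic $\G_a$-action. Cheltsov, Park and Won extended this to
$d=3$ in \cite{CPW1}. In \cite{CPW2} they extended it to the ample classes
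proportional to $-K_Y+\sum_{i=1}^{3-d}a_iE_i$, where $a_i\ge0$ and the $E_i$
are disjoint $(-1)$-curves. For general $H$ the algebraic problem is unsolved
in degrees $1$ and $2$; see \cite{JKP} for recent progress. Arzhantsev and
Gaifullin \cite{AG} confirmed the conjecture of \cite{KPZ} on the algebraic
automorphism group of $X_r$.

These results rest on the correspondence between algebraic $\G_a$-actions and
polar cylinders \cite{KPZcrit}, which does not apply to transcendental actions.
In this paper we remove the assumption that the action is algebraic, allow
arbitrary Lie groups, and treat all polarizations.

\begin{thm}\label{mainthm}
Let $Y$ be a del Pezzo surface of degree $d$, let $H$ be an ample divisor on
$Y$, and let $X=\affcone_H(Y)$. Suppose that either
\begin{enumerate}[{\rm(a)}]
\item $d=2$ and $H$ is proportional to $-K_Y$, or
\item $d=1$ and $H$ is proportional to $-K_Y+a_1E_1+a_2E_2$, where $E_1,E_2$
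are disjoint $(-1)$-curves, $a_1,a_2\ge0$ and $a_1+a_2\le1$.
\end{enumerate}
Then every real Lie group of positive dimension acting continuously and
effectively on $X$ by biholomorphisms is conjugate in $\Auth(X)$ to a subgroup
of $\Lin(X)$, which is a finite extension of $\C^*$. In particular, every
holomorphic action of $(\C,+)$ on $X$ is conjugate to $(t,x)\mapsto e^{ct}x$
for some $c\in\C$.

For every other pair $(Y,H)$ and every $n\ge1$, the cone $X$ admits an
effective holomorphic action of $(\C^n,+)$.
\end{thm}

\begin{cor}\label{maincor}
The cone $X_r$ admits an effective holomorphic action of a non-trivial
unipotent group if and only if $d\ge3$. For $d\le2$ every complete algebraic
vector field on $X_r$ is a constant multiple of $\theta$.
\end{cor}

A locally nilpotent derivation is a complete algebraic vector field, so the
corollary contains the theorem of \cite{KPZ}. It also shows that the bound
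$d\le2$, which is not optimal for algebraic actions, is optimal for holomorphic
ones. Theorem \ref{mainthm} says nothing about discrete groups, and we are
unable to prove the following stronger statement.

\begin{conj}
In cases (a) and (b) one has $\Auth(X)=\Lin(X)$.
\end{conj}

Sections \ref{sec-crit} and \ref{sec-fields} establish a holomorphic
counterpart of the criterion of \cite{KPZcrit}, valid for any smooth polarized
surface. The lowest homogeneous part of a complete vector field on $X$ is
complete. If its degree is positive, it defines a foliation of $Y$ by entire
curves. From this foliation we obtain an $H$-polar open set fibered over an
affine curve with general fiber $\C$ or $\C^*$. Section \ref{sec-cubic} studies
anticanonical $\Q$-divisors on cubic surfaces. In Section \ref{sec-cyl} we
construct the required open sets outside cases (a) and (b). In Section
\ref{sec-proof} we exclude them in cases (a) and (b), by contracting $Y$ to a
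suitable cubic surface.

\section{Criterion}\label{sec-crit}

Let $Y$ be any smooth projective surface with an ample divisor $H$. An
\emph{$H$-polar quasi-cylinder} is an open set $U=Y\setminus\supp(D)$, where
$D\qq H$ is an effective $\Q$-divisor, together with a morphism $\rho:U\to B$
to a smooth affine curve whose general fiber is isomorphic to $\C$ or to
$\C^*$. Polar cylinders are examples. If $h\ne0$ is a regular function on $B$,
we may replace $D$ by $D+\varepsilon\operatorname{div}(h\circ\rho)$ for small
$\varepsilon>0$. So $B$ can be replaced by any principal open subset.

\begin{nota}
Let $o$ be the vertex of $X=\affcone_H(Y)$ and $p:X\setminus\{o\}\to Y$ the
projection. A \emph{vector field} on $X$ is a holomorphic vector field on the
smooth locus. By normality it acts on all holomorphic functions on $X$. It is
\emph{complete} if its flow $\varphi_t$ is defined for all $t\in\C$. It is
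\emph{homogeneous of degree $k$} if it maps each $A_\nu$ to $A_{\nu+k}$. Fourier
expansion with respect to $S^1\subset\C^*$ decomposes any vector field into
homogeneous parts, $\xi=\sum\xi_j$. The degrees $j$ are bounded below, since
$A$ is finitely generated. The flow of $\sum\lambda^j\xi_j$ is
$x\mapsto\lambda^{-1}\varphi_t(\lambda x)$.
\end{nota}

\begin{thm}\label{crit}
\begin{enumerate}[{\rm(i)}]
\item If $Y$ contains an $H$-polar quasi-cylinder, then $(\C^n,+)$ acts
holomorphically and effectively on $X$ for every $n$.
\item If $Y$ contains none, then every non-zero complete homogeneous vector
field on $X$ has degree $0$.
\item If $Y$ contains none and $H^0(Y,T_Y)=0$, then every real Lie group of
positive dimension acting continuously and effectively on $X$ by
biholomorphisms is conjugate to a subgroup of $\Lin(X)$. Moreover, every
complete algebraic vector field on $X$ lies in $\C\theta$.
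\end{enumerate}
\end{thm}

Here we prove (i) and deduce (iii) from (ii). Part (ii) is proved in Section
\ref{sec-fields}.

\begin{proof}[Proof of Theorem \textup{\ref{crit}(i)}]
By Tsen's theorem, after shrinking $B$ we have
\[
U\cong B\times\C\qquad\text{or}\qquad
U\cong\{u^2-bv^2=1\}\subset B\times\C^2,
\]
where $b$ is a unit on $B$. So $U$ carries a non-zero complete algebraic vector
field $\eta$, namely the generator of translations or
$bv\partial_u+u\partial_v$. Choose a homogeneous $f\in A$ whose divisor on $Y$
is a positive multiple of $D$. The map $(p,f):\{f\ne0\}\to U\times\C^*$ is
finite and \'etale. Hence $\eta$ lifts to a complete field $\tilde\eta$ on
$\{f\ne0\}$ with $\tilde\eta f=0$. For $N\gg0$ the fields
$f^{N+1}\tilde\eta,\dots,f^{N+n}\tilde\eta$ extend to $X$ and vanish on
$\{f=0\}$. They are complete and commute, so they define an action of $\C^n$. A
non-zero element of $\C^n$ acts on $\{f=c\}$ by a lift of the time-$Q(c)$ map
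of $\eta$, where $Q$ is a non-constant polynomial. This is not the identity for
general $c$.
\end{proof}

We use the following classical observation of Hartogs.

\begin{lem}\label{hartogs}
Let $M$ be a connected normal complex space. If a holomorphic map
$\C^*\times M\to X$ extends holomorphically to a neighborhood of one point of
$\{0\}\times M$, then it extends to $\C\times M$.
\end{lem}

\begin{proof}
Embed $X$ as a closed subvariety of an affine space. The Laurent coefficients
of negative index are holomorphic on $M$ and vanish on an open set.
\end{proof}

\begin{lem}\label{lowest}
The lowest homogeneous part of a non-zero complete vector field $\xi$ is
complete. If $\xi$ is algebraic, the highest part is complete as well.
\end{lem}

\begin{proof}
Let $\xi_k$ be the lowest part. The fields $\sum\lambda^{j-k}\xi_j$ depend
holomorphically on $\lambda\in\C$. For $\lambda\ne0$ the integral curve through
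a given point $x$ is $\lambda^{-1}\varphi_{\lambda^{-k}t}(\lambda x)$. This is
holomorphic in $(\lambda,t)\in\C^*\times\C$, and it extends to a neighborhood
of $(0,0)$ by the local existence theorem. By Lemma \ref{hartogs} it extends to
$\C\times\C$. Setting $\lambda=0$ gives an entire integral curve of $\xi_k$
through $x$. For the highest part, replace $\lambda$ by $\lambda^{-1}$.
\end{proof}

\begin{lem}\label{linearize}
A complete vector field $\xi=\theta+\sum_{j\ge1}\xi_j$ is conjugate to $\theta$
by an element of $\Auth(X)$.
\end{lem}

\begin{proof}
For $\lambda$ near $1$ put
\[
\Psi_\lambda(x)=\lambda^{-1}\varphi_{\log\lambda}(x),\qquad\text{so that}\qquad
\Psi_\lambda^{-1}(x)=\varphi_{-\log\lambda}(\lambda x).
\]
Then $\partial\Psi_\lambda/\partial\lambda=\zeta_\lambda\circ\Psi_\lambda$,
where $\zeta_\lambda=\sum_{j\ge1}\lambda^{j-1}\xi_j$. The field $\zeta_\lambda$
is holomorphic in $\lambda\in\C$ and vanishes at $o$. Therefore, for $x$ in a
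small neighborhood of $o$, both $\Psi_\lambda(x)$ and $\Psi_\lambda^{-1}(x)$
continue holomorphically to the disc $|\lambda|<2$. Going around $\lambda=0$ we
find that $\varphi_{2\pi i}$ is the identity near $o$, hence everywhere. Thus
both maps are holomorphic on $\C^*\times X$, and by Lemma \ref{hartogs} on
$\C\times X$. It follows that $\Psi_0\in\Auth(X)$. The identity
$\Psi_\lambda\circ\varphi_t=e^t\Psi_{\lambda e^t}$ gives
$\Psi_0\circ\varphi_t=e^t\Psi_0$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{crit}(iii)}, assuming \textup{(ii)}]
Since $H^0(Y,T_Y)=0$, the fields of degree $0$ form the line $\C\theta$. By
(ii) and Lemma \ref{lowest}, the lowest part of a non-zero complete field is
$c\theta$ with $c\ne0$, and a complete algebraic field has no other part.

A homogeneous field of negative degree is locally nilpotent, hence complete,
hence zero by (ii). Consequently every vector field on $X$ lifts to the total
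space $\tilde X$ of $\mathcal O_Y(-H)$, and the lift is tangent to the zero
section. The manifold $\tilde X$ is proper over $X$, so it has a
plurisubharmonic exhaustion. A bounded plurisubharmonic function on $\tilde X$
is constant on the fibers and on the zero section, so it is constant. By
\cite{AFR}, on a manifold with these two properties every holomorphic vector
field which is complete in real time is complete. So the same is true on $X$.

Let a Lie group $G$ act as in (iii). By the Bochner--Montgomery theorem the
action is smooth on the smooth locus. By the previous paragraph, the Lie
algebra $\mathfrak g$ of $G$ consists of complete vector fields. The bracket of
two of them is complete and has no part of degree $0$, so it vanishes. By Lemma
\ref{linearize} we may assume that $\mathfrak g$ contains $c\theta$ for some
$c\ne0$. As $\mathfrak g$ is abelian, $\mathfrak g\subset\C\theta$. Thus each
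$g\in G$ multiplies $\theta$ by a constant. The eigenvalues of $\theta$ on
holomorphic functions are the integers $\nu\ge0$ with $A_\nu\ne0$, and the
eigenspaces are the $A_\nu$. Hence this constant is $1$ and $g\in\Lin(X)$.
\end{proof}

\section{Complete homogeneous vector fields}\label{sec-fields}

In this section $\xi\ne0$ is a complete homogeneous vector field on $X$ of
degree $k\ne0$. We have to find an $H$-polar quasi-cylinder. If $\xi$ is
locally nilpotent, then $Y$ contains an $H$-polar cylinder by \cite{KPZcrit}.
So we may suppose that $k>0$.

We use two standard facts about foliations on projective surfaces, see
\cite{Br}. A foliation becomes reduced after finitely many blowups of singular
points (Seidenberg). A foliation with no rational first integral has only
finitely many invariant algebraic curves (Jouanolou). We also need the next two
theorems.

\begin{thm}[{\cite{McQ1,McQ2}; see \cite[Chapter 9]{Br}}]\label{mcq}
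Let $\cF$ be a reduced foliation on a smooth projective surface $W$, tangent to
a Zariski dense entire curve. Then the Iitaka dimension $\kappa(K_\cF)$ of its
canonical bundle is $0$ or $1$. If it is $1$, then $W$ has a fibration over a
curve whose general fiber is rational or elliptic and is everywhere transversal
to $\cF$.
\end{thm}

\begin{thm}[{\cite[\S1.2]{KKL}; cf.\ \cite{Br2,GR}}]\label{kkl}
Let $\eta$ be a complete algebraic vector field on a smooth affine surface,
with no rational first integral. Then there is a regular function $g$ with
general fiber $\C$ or $\C^*$ such that $\eta g=ag+b$ for some $a,b\in\C$.
\end{thm}

\begin{nota}
The field $\xi$ projects to a section $\bar\xi$ of $T_Y(kH)$, and
$\bar\xi\ne0$. Indeed, otherwise $\xi=g\theta$ with $g\in A_k$, so
$\xi g=kg^2$, whereas the equation $y'=ky^2$ has no non-zero entire solution.
Let $\cF$ be the foliation defined by $\bar\xi$, and let
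$Y^*=\{\bar\xi\ne0\}$. By a \emph{leaf} we mean a leaf of $\cF|_{Y^*}$. For
$x\in p^{-1}(Y^*)$ put $\gamma_x(t)=p(\varphi_t(x))$. Homogeneity gives
$\varphi_t(\lambda x)=\lambda\varphi_{\lambda^kt}(x)$.
\end{nota}

\begin{lem}\label{leaves}
The map $\gamma_x$ is the universal covering of the leaf through $p(x)$. This
leaf is biholomorphic to $\C$ or to $\C^*$. In the latter case
$\varphi_t(x)=x$ for some $t\ne0$.
\end{lem}

\begin{proof}
The line field $\C\xi$ is $\C^*$-invariant, so it defines a flat connection on
the restriction of the principal bundle $p$ to a leaf. Hence the orbit of $x$
covers the leaf, while $\C$ covers the orbit. If the leaf were an elliptic
curve $C$, then $\bar\xi$ would trivialize $T_C(kH)$, contradicting
$H\cdot C>0$.

If the leaf is $\C^*$, then $\gamma_x$ has a period $\tau\ne0$. Write
$\varphi_\tau(x)=cx$ with $c\in\C^*$. Then
$\gamma_x(t)=\gamma_{cx}(t)=\gamma_x(c^kt)$, so $c^k=1$. Hence $c$ commutes
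with the flow and $\varphi_{k\tau}(x)=x$.
\end{proof}

The next lemma is a form of Suzuki's construction of the period function
\cite{Su}.

\begin{lem}\label{period}
Suppose that the leaves through all points of a non-empty analytically open
subset of $Y^*$ are biholomorphic to $\C^*$. Then there is a non-zero
$f\in A_{2k}$ such that $\xi f=0$ and $\varphi_1$ is the identity on $\{f=1\}$.
\end{lem}

\begin{proof}
Let $X^*=\{\xi\ne0\}\subset X\setminus\{o\}$, and consider the analytic set
\[
\Pi=\{(x,t)\in X^*\times\C^*\mid\varphi_t(x)=x\}.
\]
In local coordinates, $\varphi_t(x)-x=t\xi(x)+O(|t|^2|\xi(x)|)$. So $|t|$ is
bounded away from $0$ on $\Pi$, locally over $X\setminus\{o\}$. Since $X$
contains no compact curve, the periods of a point of $X^*$ form a cyclic group.
By Lemma \ref{leaves} the image of $\Pi$ in $X^*$ has interior points. Hence
$\Pi$ has an irreducible component $\Sigma$ of dimension $3$. The projection
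$\Sigma\to X^*$ has discrete fibers, so near each point of $\Sigma$ it is a
finite branched covering. In particular, its image $\Omega$ is open.

Take two local branches of $t$ on $\Sigma$ over the same connected open set.
Their ratio has rational values, so it is a constant $c$. By irreducibility,
$\Sigma$ is stable under $t\mapsto c^{\pm1}t$, and the lower bound on $|t|$
forces $c=\pm1$. Therefore $f=t^{-2}$ is a holomorphic function on $\Omega$.
Extend it by zero to $X^*$. If $(x_n,t_n)\in\Sigma$ and $x_n$ tends to a point
of $X^*\setminus\Omega$, then $t_n\to\infty$, because $\Sigma$ is closed in
$X^*\times\C$. So $f$ is continuous on $X^*$, and it is holomorphic by Rad\'o's
theorem. Being locally bounded, it extends to $X\setminus\{o\}$.

The flow and the action $(x,t)\mapsto(\lambda x,\lambda^{-k}t)$ preserve $\Pi$,
and by connectedness they preserve $\Sigma$. Thus $\xi f=0$ and
$f(\lambda x)=\lambda^{2k}f(x)$, whence $f\in A_{2k}$. Finally, $1$ is a period
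of every point of $X^*$ at which $f=1$.
\end{proof}

\begin{nota}\label{nota-f}
Suppose that $f\in A_n$ is non-zero, $n>0$ and $\xi f=0$. Let $U\subset Y$ be
the $H$-polar open set $\{f\ne0\}$, and let $\tilde U$ be a connected component
of $\{f=1\}\subset X$. Then $U=\tilde U/\Gamma$, where $\Gamma\subset\C^*$ is a
finite cyclic group acting freely. The field $\eta=\xi|_{\tilde U}$ is
complete. For a generator $\delta$ of $\Gamma$ we have
\[
\eta(g\circ\delta)=\zeta\cdot(\eta g)\circ\delta,\qquad\zeta=\delta^{-k}.
\]
To show that $U$ is a quasi-cylinder it suffices to find a $\Gamma$-invariant
regular function on $\tilde U$ whose general fiber is a disjoint union of
copies of $\C$ or $\C^*$. Indeed, this property passes to the \'etale quotient
$U$, and we can take the Stein factorization.
\end{nota}

\begin{lem}\label{integrable}
If $\cF$ has a rational first integral, then $Y$ contains an $H$-polar
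quasi-cylinder.
\end{lem}

\begin{proof}
The general leaves are algebraic curves, all isomorphic to $\C$ or all
isomorphic to $\C^*$. In the first case $\gamma_x$ is algebraic for general
$x$. The vector $\gamma_x'(t)$ determines $\varphi_t(x)$ algebraically, up to a
$k$th root of unity. So the entire map $t\mapsto\varphi_t(x)$ is algebraic,
hence polynomial. By Baire's theorem $\xi$ is locally nilpotent, and we are
done.

In the second case take $f$ from Lemma \ref{period} and use Notation
\ref{nota-f}. The flow of $\eta$ is a holomorphic $\C^*$-action on $\tilde U$
whose general orbits are algebraic. So a regular function restricts to a
Laurent polynomial on a general orbit. By Baire's theorem it has only finitely
many Fourier components, and therefore the action is algebraic.

If the action has a non-constant regular invariant, then it has one which is
also $\Gamma$-invariant. Each component of a general fiber of this function is
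a smooth affine curve with a dense orbit, as required. Otherwise the weights
of all non-constant homogeneous functions have the same sign. Then
$\tilde U\cong\C^2$ and $\eta$ has a unique zero. This zero is fixed by
$\Gamma$, so $\Gamma$ is trivial and $U\cong\C^2$.
\end{proof}

\begin{conv}
For the rest of this section $\cF$ has no rational first integral.
\end{conv}

\begin{lem}\label{descent}
If $\xi f=0$ for some non-zero homogeneous $f$ of positive degree, then $Y$
contains an $H$-polar quasi-cylinder.
\end{lem}

\begin{proof}
We use Notation \ref{nota-f}. Every rational function on $\tilde U$ killed by
$\eta$ is constant. Take $g$ from Theorem \ref{kkl}, normalized so that
$\eta g=1$, or $\eta g=ag$ with $a\ne0$. Put $g_i=g\circ\delta^i$. It suffices
to prove that $g_1\in\C(g)$, since then a non-constant elementary symmetric
function of the $g_i$ has the property required in \ref{nota-f}.

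If $\eta g=1$, then $g_1-\zeta g$ is constant. If $\eta g=ag$, then
$\eta g_i=\zeta^iag_i$. So for $\zeta=\pm1$ the function $g_1g^{\mp1}$ is
constant.

It remains to exclude the case where $\eta g=ag$ and $\zeta$ is not real. Here
the product of the $g_i$ over $\Gamma$ is constant, so $g$ is a unit. The
morphism $(g,g_1):\tilde U\to(\C^*)^2$ is equivariant for the flow
$(u,v)\mapsto(e^{at}u,e^{\zeta at}v)$, all of whose orbits are Zariski dense.
Hence it is dominant. The set of points near which it is not a finite
unramified covering is invariant under the flow and lies on an algebraic curve,
so it is empty. Thus $\tilde U$ is an algebraic torus and $\eta$ is translation
invariant. The map $\delta$ is the composition of a translation and a group
automorphism. The latter is given by an integer matrix with eigenvalues $\zeta$
and $\bar\zeta$. As these differ from $1$, the map $x\mapsto\delta(x)x^{-1}$ is
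surjective. So $\delta$ has a fixed point, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{crit}(ii)}]
Let $\sigma:W\to Y$ be a reduction of singularities of $\cF$. We keep the
notation $\cF$ on $W$. At each step we blow up a zero of the twisted vector
field, so $\bar\xi$ lifts to a section of $T_W(k\sigma^*H)$. If $Z\ge0$ is its
divisor of zeros, then
\[
k\sigma^*H\sim K_\cF+Z.
\]

Suppose that some component of $Z$ is not invariant. A leaf which passes near
a general point of this component has a puncture on it. If such a leaf is
biholomorphic to $\C$, filling in the puncture gives an invariant rational
curve. There are only finitely many of these. So Lemma \ref{period} applies,
and we conclude by Lemma \ref{descent}.

From now on $Z$ is invariant. For general $x$ the curve $\gamma_x$ is Zariski
dense, so Theorem \ref{mcq} leaves two cases.

\emph{Case $\kappa(K_\cF)=1$.} Let $l$ be a general fiber of the transversal
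fibration. Then $K_\cF\cdot l=0$, so $Z\cdot l>0$. We claim that
$l\setminus Z$ is $\C$ or $\C^*$. Otherwise the pair $(l,l\cap Z)$ has a finite
automorphism group. The foliation identifies nearby pairs, so after a finite
base change the family of pairs is trivial over a Zariski open set. Since the
automorphism group is finite, $\cF$ becomes the horizontal foliation. Then its
leaves are algebraic, contrary to our convention.

The members of $|mK_\cF|$ are contained in fibers. As $\kappa(K_\cF)=1$, for
suitable $m$ some member $R$ contains $l$. The effective divisor
$\frac1k(Z+\frac1mR)\qq\sigma^*H$ is the pull-back of its image $D\qq H$. It
meets every horizontal curve, so every horizontal $\sigma$-exceptional curve
lies over $\supp(D)$. Hence the fibration induces a morphism from
$Y\setminus\supp(D)$ to an affine curve, with general fiber $l\setminus Z$.

\emph{Case $\kappa(K_\cF)=0$.} We identify $A_{jk}$ with the space of rational
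sections $s$ of $jK_\cF$ with poles bounded by $jZ$. The function corresponding
to $s$ is $x\mapsto s(\gamma_x'(0)^{\otimes j})$. Choose $m>0$ and a non-zero
regular section $s$ of $mK_\cF$, and let $f\in A_{mk}$ be the corresponding
function. We claim that $\xi f$ corresponds to a regular section of
$(m+1)K_\cF$.

Near a general point of a component of $Z$ choose a bidisc with coordinates
$(u,w)$ such that $\cF$ is given by $dw=0$, the support of $Z$ is $\{w=0\}$,
and the set $\{w\ne0\}$ lies over $Y^*$. Write $s=h(u,w)\,du^m$. By Lemma
\ref{leaves} each disc $\{w=\text{const}\ne0\}$ lifts to the universal covering
of its leaf. So on this disc the time $t=t(u)$ is an injective holomorphic
function. Along the corresponding orbit we have
\[
f=h\cdot(t_u)^{-m},\qquad
\xi f=\Big(h_u-mh\,\frac{t_{uu}}{t_u}\Big)(t_u)^{-m-1}.
\]
By Bieberbach's inequality for univalent functions, $t_{uu}/t_u$ is bounded on
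a smaller disc, uniformly in $w$. So the expression in the large brackets has
no pole along $Z$. This proves the claim.

Since $\kappa(K_\cF)=0$, we get $(\xi f)^m=cf^{m+1}$ with $c\in\C$. If $c\ne0$,
then along a general orbit $f=(\alpha t+\beta)^{-m}$ with $\alpha\ne0$, which
is not entire. Hence $\xi f=0$, and Lemma \ref{descent} applies.
\end{proof}

\begin{rem}
The use of McQuillan's theory for complete vector fields is due to Brunella
\cite{Br2}. The argument about $l\setminus Z$ appears in \cite{Br2,KKL}, and
the univalence of the time function is exploited in \cite{GR}. Lemma
\ref{lowest} should be compared with the semicompleteness of leading terms used
in \cite{RR}.
\end{rem}

\section{Preliminaries on cubic surfaces}\label{sec-cubic}

Let $G$ be an effective $\Q$-divisor on a smooth surface. We call a point
\emph{bad} for $G$ if it is the center of an exceptional divisor whose log
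discrepancy with respect to $G$ is $\le0$. The following facts are standard,
see \cite{KM}. The second one follows from inversion of adjunction. Let $P$ be
a bad point.
\begin{enumerate}[{\rm(B1)}]
\item We have $\mult_PG>1$.
\item If a smooth curve $C\ni P$ has coefficient $c<1$ in $G$, then
$((G-cC)\cdot C)_P>1$.
\item On the blowup of $P$, the exceptional curve has coefficient $\mult_PG-1$
in the crepant pull-back of $G$. If this coefficient is less than $1$, the
exceptional curve contains a bad point.
\end{enumerate}
We keep the same letter for a curve and its proper transforms. The next lemma
is a variant of Cheltsov's local inequality \cite{Ch}.

\begin{lem}\label{local}
Let $M,M'$ be smooth curves meeting transversally at $P$. Let
$G=(1-\alpha)M+(1-\beta)M'+\Omega$, where $0<\alpha,\beta\le1$ and
$\Omega\ge0$ contains neither $M$ nor $M'$. Suppose that
\[
\mult_P\Omega\le1,\qquad(\Omega\cdot M)_P\le2\beta,\qquad
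(\Omega\cdot M')_P\le2\alpha,
\]
and that one of the last two inequalities is strict. Then $P$ is not bad.
\end{lem}

\begin{proof}
Suppose that $P$ is bad. We use induction on the number of blowups needed to
reach a divisor over $P$ of log discrepancy $\le0$. Put $\mu=\mult_P\Omega$.
Then $\mu\le2\alpha$ and $\mu\le2\beta$, and one of these is strict. So the
exceptional curve $N$ of the blowup of $P$ has log discrepancy
$\gamma=\alpha+\beta-\mu>0$. Also $\gamma<1$ by (B1). Since $\mu\le1$, by (B2)
and (B3) one of the points $N\cap M$, $N\cap M'$ is bad. By symmetry we may
take it to be $Q=N\cap M$. The proper transform $\Omega_1$ of $\Omega$
satisfies $\mult_Q\Omega_1\le1$ and
\begin{align*}
(\Omega_1\cdot N)_Q&\le\mu\le(\Omega\cdot M')_P\le2\alpha,\\
(\Omega_1\cdot M)_Q&=(\Omega\cdot M)_P-\mu\le2\beta-\mu\le2\gamma.
\end{align*}
One of these two estimates is strict. So the hypotheses hold at $Q$ for the
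curves $M$ and $N$, a contradiction.
\end{proof}

Anticanonical $\Q$-divisors on a cubic surface which are not log canonical are
described in \cite{CPW1}. We have to include the case of log discrepancy zero,
where new divisors occur.

\begin{lem}[Key Lemma]\label{key}
Let $S\subset\PP^3$ be a smooth cubic surface. Let $G\qq-K_S$ be an effective
$\Q$-divisor whose support contains no plane section of $S$.
\begin{enumerate}[{\rm(i)}]
\item All coefficients of $G$ are less than $1$.
\item Let $P$ be a bad point for $G$. Suppose that some component of $G$ is
neither a line nor a conic through $P$. Then the tangent plane section at $P$
is a triangle of lines $M_1+M_2+M_3$, with $P=M_1\cap M_2$ and $P\notin M_3$.
All components of $G$ other than $M_1$ and $M_2$ are disjoint from $M_3$, and
$(S,G)$ is log canonical at $P$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Suppose that $G-C\ge0$ for an irreducible curve $C$. Then $\deg C\le3$. If
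$\deg C=3$, then $G=C$ is a plane section. If $C$ is a conic, then $G-C$ is
equivalent to the residual line, hence equal to it. If $C$ is a line, then
$G-C$ is a combination of full fibers of the conic bundle $|-K_S-C|$. In each
case $\supp(G)$ contains a plane section.

(ii) Let $T$ be the tangent plane section at $P$. It is reduced. By (B1) every
line through $P$ is a component of $G$.

\emph{Step 1: $T$ consists of three lines.} They are not all in $\supp(G)$, so
$P=M_1\cap M_2$, $P\notin M_3$ and $M_3\not\subset\supp(G)$. Write
$G=a_1M_1+a_2M_2+\Omega$, where $\Omega$ contains no $M_i$. Put
$s=\Omega\cdot M_3=1-a_1-a_2\ge0$. Then
\begin{align*}
\Omega\cdot M_1&=1+a_1-a_2=2(1-a_2)-s,\\
\Omega\cdot M_2&=1+a_2-a_1=2(1-a_1)-s.
\end{align*}
In particular $\mult_P\Omega\le1$. Lemma \ref{local} gives $s=0$, so $\Omega$
is disjoint from $M_3$. The same lemma, applied to $(1-\varepsilon)G$, shows
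that $(S,G)$ is log canonical at $P$.

It remains to exclude the cases where $T=R$ is irreducible, or $T=R+M$ with $R$
a conic and $M$ a line. In both cases $R\not\subset\supp(G)$. Let $a>0$ be the
coefficient of $M$ in the second case, and put $a=0$ in the first.

\emph{Step 2: the first blowup.} Blow up $P$. Let $G_1$ be the crepant
pull-back of $G$, and let $c>0$ be the coefficient of the exceptional curve
$N_1$. We have $G_1\cdot R=1$. In the first case this gives $2c\le1$. In the
second it gives $c+a\le1$, while $G_1\cdot M=0$ gives $c\le2a$. So in both
cases
\begin{equation}\label{eq-c}
c<1\qquad\text{and}\qquad2c-a\le1.
\end{equation}
There is a bad point $Q\in N_1$, and $Q\notin R$ by (B1).

Suppose that $Q\in M$. Then $M$ and $R$ are transversal at $P$, and (B2) gives
$2a=(G_1-aM)\cdot M>1$. On $S$ the divisor $\Omega=G-aM$ satisfies
\[
\Omega\cdot M=1+a<2,\qquad\mult_P\Omega\le\Omega\cdot R=2(1-a)<1.
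\]
This contradicts Lemma \ref{local}. So $Q$ is not on the proper transform of
$T$.

\emph{Step 3: the second blowup.} Blow up $Q$. We get a surface $S_2$ with
$K_{S_2}^2=1$, an exceptional curve $N_2$, and an effective crepant pull-back
$G_2\qq-K_{S_2}$. The system $|-K_{S_2}|$ is a pencil. One member is $T+N_1$,
which shows that $-K_{S_2}$ is nef. The other members are the proper transforms
of the plane sections which are smooth at $P$ with tangent direction $Q$.

We have $-K_{S_2}\cdot G_2=-K_{S_2}\cdot N_2=1$. If $N_2$ had coefficient
$\ge1$, all other components of $G_2$ would have anticanonical degree $0$. They
would then lie in members of the pencil, and every component of $G$ would be a
line or a conic through $P$. This is excluded by assumption. So there is a bad
point $O\in N_2$.

We have $(G_2-cN_1)\cdot N_1=2c$. If $M$ is present, it contributes $a$ to this
number at a point outside $N_2$. By \eqref{eq-c} and (B2) we get $O\notin N_1$.
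Hence $O$ lies on the proper transform of a plane section $Z$ which is smooth
at $P$.

If $Z$ is irreducible, then $Z\not\subset\supp(G)$ and $G_2\cdot Z=1$, contrary
to (B1). Otherwise, since all lines through $P$ lie in $T$, we have $Z=C+C'$
with $C$ a conic through $P$ and $C'$ a line. As $G_2\cdot C=0$ and $O\in C$,
the conic has a coefficient $b>0$ in $G$. Then $C'\not\subset\supp(G)$, so
$2b\le G\cdot C'=1$. But (B2) gives $2b=(G_2-bC)\cdot C>1$, a contradiction.
\end{proof}

\section{Polar quasi-cylinders on del Pezzo surfaces}\label{sec-cyl}

From now on $Y$ is a del Pezzo surface of degree $d$ and $H$ is an ample
divisor on $Y$.

\begin{prop}\label{exist}
If $(Y,H)$ is not as in {\rm(a)} or {\rm(b)} of Theorem \ref{mainthm}, then $Y$
contains an $H$-polar quasi-cylinder.
\end{prop}

\begin{proof}
Rescale $H$ so that $K_Y+H$ lies on the boundary of the effective cone. The
Zariski decomposition of $K_Y+H$ gives
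\[
H\qq-K_Y+aF+\sum_{i=1}^sa_iE_i,\qquad a\ge0,\quad0<a_i<1,
\]
see \cite[\S2.1]{CPW2}. Here the $E_i$ are disjoint $(-1)$-curves. If $a>0$,
then $F$ is a smooth fiber of a conic bundle and $F\cdot E_i=0$.

There is an irreducible singular curve $T\in|-K_Y|$. Indeed, blow up $d-1$
general points and take the image of a singular member of the anticanonical
pencil.

If $a>0$, take $D=T+aF+\sum a_iE_i$. Since $T\cdot F=2$, the conic bundle makes
$Y\setminus\supp(D)$ a quasi-cylinder. So let $a=0$, and let $\pi:Y\to Y'$ be
the contraction of the $E_i$. Put $d'=K_{Y'}^2=d+s$.

Suppose that $d'\ge4$, and take $D=T+\sum a_iE_i$. Then
$Y\setminus\supp(D)\cong Y'\setminus T'$, where $T'=\pi(T)$ is an anticanonical
curve with a node or a cusp $P$. Let $P_1,P_2$ be the points over $P$ on its
normalization, with $P_1=P_2$ for a cusp. The pull-back of $-K_{Y'}$ to the
normalization has a section with divisor $2P_1+(d'-2)P_2$. This section
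vanishes on the conductor, so it descends to $T'$. As
$H^1(Y',\mathcal O_{Y'})=0$, it is cut out by some $R\in|-K_{Y'}|$. The curve
$R$ is singular at $P$, because a smooth germ is transversal to some branch of
a node and meets a cusp with multiplicity at most $3$. Thus a general member of
the pencil spanned by $T'$ and $R$ is an irreducible curve of arithmetic genus
one which is singular at $P$ and meets $T'$ only at $P$. Hence
$Y'\setminus T'$ is a quasi-cylinder over $\C$.

Suppose that $d'=3$, and that the numbers $m_i=1-a_i$ satisfy $\sum m_i<1$. Let
$M$ be a line on the cubic surface $Y'$. Let $C$ be a general conic in
$|-K_{Y'}-M|$, and let $C_i$ be the member of this pencil through $\pi(E_i)$.
The points $\pi(E_i)$ lie on no line. So the proper transform $D$ of
\[
M+\sum m_iC_i+\Big(1-\sum m_i\Big)C
\]
satisfies $D\qq H$. Since $M\cdot C=2$, its complement is a quasi-cylinder.

In the remaining cases either $d+s\le2$, or $d=1$, $s=2$ and $a_1+a_2\le1$.
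These fall under (a) and (b).
\end{proof}

\begin{nota}\label{nota-pencil}
Let $U=Y\setminus\supp(D)$ be an $H$-polar quasi-cylinder. The closures of its
general fibers span a linear pencil $\cL$, whose base points lie in $\supp(D)$.
Resolve them by $\sigma:W\to Y$. Let $l\cong\PP^1$ be a general fiber on $W$,
and let $L=\sigma(l)$. The curve $l$ meets $\sigma^{-1}(\supp(D))$ transversally
in $e$ points, where $e\in\{1,2\}$. Let $v_j$, for $1\le j\le e$, be the
valuation of the horizontal component through the $j$th point. Thus $v_1=v_2$
when this component is a bisection. All horizontal exceptional curves are among
the $v_j$. We write $\ell(v)$ for the log discrepancy of a divisorial valuation
$v$ with respect to $(Y,0)$.
\end{nota}

Intersecting $l$ with $K_W$, and with the pull-back of a curve $C\subset Y$, we
obtain
\begin{equation}\label{eq-pencil}
-K_Y\cdot L=2-e+\sum_j\ell(v_j),\qquad C\cdot L\ge\sum_jv_j(C).
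\end{equation}
The last inequality is an equality if $C$ lies in $\supp(D)$ or in a member of
$\cL$.

\section{Proof of Theorem \ref{mainthm}}\label{sec-proof}

For $d\le2$ the group $\Aut(Y)$ is finite, so $H^0(Y,T_Y)=0$. In view of
Theorem \ref{crit} and Proposition \ref{exist}, both Theorem \ref{mainthm} and
Corollary \ref{maincor} follow from the next statement.

\begin{prop}\label{nonexist}
In cases {\rm(a)} and {\rm(b)} the surface $Y$ contains no $H$-polar
quasi-cylinder.
\end{prop}

\begin{nota}
In case (b) let $V\subset\Pic(Y)\otimes\Q$ be spanned by $K_Y,E_1,E_2$. In case
(a) let $V$ be spanned by $K_Y$ and any $(-1)$-curve $E_1$. Thus $H\in V$. An
\emph{adapted contraction} is a morphism $\pi:Y\to S$ which contracts $3-d$
disjoint $(-1)$-curves $E_i'$ with classes in $V$. There are finitely many of
them. The surface $S$ is a smooth cubic. Since $Y$ is del Pezzo, the points
$P_i=\pi(E_i')$ lie on no line of $S$, and no conic contains two of them.
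\end{nota}

\begin{lem}\label{chambers}
Every effective class in $V$ equals $-b_0K_Y+\sum b_iE_i'$ for some adapted
contraction, with $b_0\ge0$ and all $b_i\ge0$.
\end{lem}

\begin{proof}
For $d=2$ the class $-K_Y-E_1$ is a $(-1)$-curve, and it is opposite to $E_1$
in $V/\Q K_Y$. For $d=1$ the classes $K_Y+E_1$ and $K_Y+E_2$ generate a root
system of type $A_2$ in $V\cap K_Y^\perp$. Its six roots $\alpha$ give six
$(-1)$-curves $-K_Y+\alpha$, and adjacent roots give disjoint curves. In both
cases the cones spanned by the exceptional curves of adapted contractions cover
$V/\Q K_Y$. This gives an expression with all $b_i\ge0$. Intersecting with the
nef class $-\pi^*K_S$ we get $b_0\ge0$.
\end{proof}

\begin{conv}\label{conv}
Suppose that $Y$ contains an $H$-polar quasi-cylinder, and use Notation
\ref{nota-pencil}. We fix $L$ so general that, for every adapted contraction,
$\pi(L)$ avoids the points $P_i$ and the zero-dimensional centers of the $v_j$,
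except for those which are base points of $\pi_*\cL$. Shrinking the base of the
quasi-cylinder, we assume that $L\subset\supp(D)$.

The effective $\Q$-divisors supported in $\supp(D)$ with class in $V$ form a
rational polyhedral cone containing $D$. So some extremal ray of this cone is
generated by a divisor $G'$ with $L\subset\supp(G')$. Apply Lemma
\ref{chambers} to $G'$. Since $L$ moves, $b_0>0$. After rescaling,
\[
G'\qq-K_Y+\sum b_iE_i',\qquad b_i\ge0.
\]
We fix the corresponding contraction $\pi:Y\to S$ and put $G=\pi_*G'\qq-K_S$.
We denote the members of $\pi_*\cL$ by $F_t$, $t\in\PP^1$, and write
\[
H\qq-\lambda\pi^*K_S-\sum m_iE_i'.
\]
\end{conv}

Let $\epsilon_j$ be the log discrepancy of $v_j$ with respect to $(S,G)$. Since
$\pi^*(K_S+G)=K_Y+G'-\sum b_iE_i'$ is numerically trivial, \eqref{eq-pencil}
gives
\begin{equation}\label{eq-disc}
\sum_j\epsilon_j=\sum_j\Big(\ell(v_j)-v_j(G')+\sum_ib_iv_j(E_i')\Big)
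\le e-2\le0.
\end{equation}

\begin{lem}\label{conics}
If $\supp(G)$ contains a plane section $T$, then $\sum m_i<\lambda$.
\end{lem}

\begin{proof}
The proper transform of $T$ has class in $V$ and support in $\supp(G')$. By
extremality it is proportional to $G'$. So $\pi(L)$ is a component of $T$. It
moves, so it is not a line. If it were the whole of $T$, the general $F_t$
would be a rational, hence singular, plane section. By Bertini's theorem its
singular point would be a base point. This is impossible, as only one plane
section is singular at a given point.

Thus $T=M+\pi(L)$ for a line $M$, and $\pi_*\cL$ is the conic bundle
$|-K_S-M|$. The line $M$ is a bisection and $e\le2$, so $M$ is the only
horizontal component of $\pi_*D\qq\lambda(M+F_t)$. It follows that
\[
\pi_*D=\lambda M+\sum c_tF_t,\qquad c_t\ge0,\qquad\sum c_t=\lambda.
\]
The points $P_i$ lie outside $M$, on distinct smooth fibers, none of which is
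$\pi(L)$. Since $D$ is effective and contains $L$, we get
$\sum m_i\le\sum\mult_{P_i}\pi_*D<\lambda$.
\end{proof}

\begin{lem}\label{triangle}
Suppose that $\supp(G)$ contains no plane section. Then there is a triangle
$T=M_1+M_2+M_3$ on $S$ with the following properties.
\begin{enumerate}[{\rm(i)}]
\item The point $P=M_1\cap M_2$ is the only base point of $\pi_*\cL$, and every
component of $\pi_*D$ lies in a member of $\pi_*\cL$.
\item One member is $F_\infty=\alpha M_1+\beta M_2+(\alpha+\beta)M_3$, where
$\alpha,\beta\ge1$.
\item We have $e=2$, and $v_1=v_2$ is monomial with respect to $M_1,M_2$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq-disc} we may assume that $\epsilon_1\le0$. By Lemma \ref{key}(i)
the center of $v_1$ on $S$ is a point $P$, which is bad for $G$. The curve
$\pi(L)$ is not a line. If it is a conic, then $\pi_*\cL$ has no base point, so
$P\notin\pi(L)$. Hence Lemma \ref{key}(ii) applies. It provides the triangle
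$T$, and shows that $\epsilon_1=0$ and $\pi(L)\cap M_3=\emptyset$. By
\eqref{eq-disc} we then have $e=2$ and $\epsilon_2\le0$. So the center of $v_2$
is a point as well.

The map $\pi$ is an isomorphism near $T$, so we may regard $T$ as a divisor on
$Y$. The lines $M_1,M_2$ lie in $\supp(G)$ by (B1), hence in $\supp(D)$. The
line $M_3$ lies in a member of $\cL$. As $(Y,T)$ is log canonical,
\eqref{eq-pencil} gives
\[
T\cdot L=\sum v_j(T)\le\sum\ell(v_j)=-K_Y\cdot L=T\cdot L-\sum E_i'\cdot L.
\]
Therefore $E_i'\cdot L=0$ for all $i$, and both $v_j$ have log discrepancy zero
with respect to $(Y,T)$. So they are monomial valuations at nodes of $T$. Their
centers are base points, hence do not lie on $M_3$. Thus both centers equal
$P$, and $\epsilon_2=0$. This proves (i).

The divisor $G-T$ is numerically trivial and is supported on members of the
pencil. Moreover $v_j(G-T)=0$ for $j=1,2$. So its pull-back to $W$ is vertical,
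and by Zariski's lemma $G-T=\sum c_tF_t$ with $\sum c_t=0$. The coefficient of
$\pi(L)$ is positive, so some coefficient is negative. The corresponding member
is supported on $T$, say $F_\infty=\alpha M_1+\beta M_2+\gamma M_3$. From
$L\cdot M_3=0$ we get $\gamma=\alpha+\beta$. Put $r_j=v_j(M_1)$ and
$s_j=v_j(M_2)$. Then
\[
r_1+r_2=F_\infty\cdot M_1=2\beta,\qquad s_1+s_2=F_\infty\cdot M_2=2\alpha.
\]
In particular $\alpha,\beta\ge1$, which proves (ii).

It follows that $L^2=4\alpha\beta=(r_1+r_2)(s_1+s_2)$. On the other hand, two
general members meet only at $P$. Each has two branches there, which on $W$
cross the divisors of $v_1$ and $v_2$ transversally at general points. Summing
the intersection numbers of these branches we get
\[
L^2=r_1s_1+r_2s_2+2\min(r_1s_2,r_2s_1).
\]
Hence $r_1s_2=r_2s_1$, that is, $v_1=v_2$.
\end{proof}

\begin{lem}\label{triangle2}
If $\supp(G)$ contains no plane section, then again $\sum m_i<\lambda$.
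\end{lem}

\begin{proof}
Keep the notation of Lemma \ref{triangle}, and put $\gamma=\alpha+\beta\ge2$.
We first show that
\begin{equation}\label{eq-mult}
\sum_i\mult_{P_i}F_t\le\gamma\qquad\text{for }t\ne\infty.
\end{equation}
Extract $v_1$ by successively blowing up nodes of the total transform of $T$ on
$S$. This resolves the pencil, since $v_1$ is its only horizontal exceptional
divisor. The reduced total transform of $T$ is an anticanonical cycle. It
consists of the bisection and a connected vertical chain, which lies over
$t=\infty$. As $T$ is ample, every component of any other fiber meets the
cycle, and so has positive anticanonical degree. Such a fiber is therefore
smooth, or is a pair of $(-1)$-curves meeting transversally at one point.

Consequently the left side of \eqref{eq-mult} is at most $3$. It equals $3$
only if there are two points $P_i$, both on $F_t$, and one of them lies on both
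components of $F_t$. If this happened with $\gamma=2$, then $\deg F_t=4$ and
neither component would be a line. So both would be conics, and one of them
would contain $P_1$ and $P_2$. This is impossible, and \eqref{eq-mult} follows.

The divisor $\Delta=\pi_*D-\lambda T$ is numerically trivial and is supported
on members of the pencil. By \eqref{eq-pencil},
$2v_1(\Delta)=\Delta\cdot\pi(L)=0$. So Zariski's lemma gives
\[
\pi_*D=\lambda T+\sum_{t\ne\infty}c_t(F_t-F_\infty).
\]
This divisor is effective, so $c_t\ge0$, and the coefficient of $M_3$ shows
that $\gamma\sum c_t\le\lambda$. The member $\pi(L)$ has a positive coefficient
and contains no $P_i$. Using \eqref{eq-mult} we obtain
\[
\sum m_i\le\sum_i\mult_{P_i}\pi_*D<\gamma\sum c_t\le\lambda.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \textup{\ref{nonexist}}]
Put $N=-K_Y-2\sum E_i'$. By Lemmas \ref{conics} and \ref{triangle2},
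\[
H\cdot N=3\Big(\lambda-\sum m_i\Big)>0.
\]
In case (a) this contradicts $-K_Y\cdot N=0$. In case (b) the class $H$ is a
positive multiple of
\[
(1-a_1-a_2)(-K_Y)+a_1(-K_Y+E_1)+a_2(-K_Y+E_2),
\]
and all three coefficients are non-negative. We have $-K_Y\cdot N=-3$. The
class $-K_Y+E_i$ has degree $0$ on $E_i$, and degree at least $1$ on every
other $(-1)$-curve. Therefore
\[
(-K_Y+E_i)\cdot N=2-2(-K_Y+E_i)\cdot(E_1'+E_2')\le0.
\]
So $H\cdot N\le0$, a contradiction.
\end{proof}

\begin{rem}
The estimate \eqref{eq-disc} and the passage to an extremal divisor in
\ref{conv} adapt two arguments of \cite{KPZ}, which were developed further in
\cite{CPW1,CPW2}. For a cylinder one has $e=1$, and $(S,G)$ is not log
canonical. For the fiber $\C^*$ the pair can be log canonical, and this is the
source of the pencils in Lemmas \ref{conics} and \ref{triangle}.
\end{rem}

\end{document}
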